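\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\rc}{\rtimes_{\alpha,r}}

\title[Intermediate $C^*$-algebras without Rokhlin towers]{Intermediate $C^*$-algebras of crossed products without Rokhlin towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a nondegenerate inclusion $A\subseteq B$ of separable $\Gamma$-$C^*$-algebras, where $\Gamma$ is a countable group with the approximation property. Amrutam, Hirshberg and Seth gave conditions on the double dual under which every $C^*$-algebra between $A\rc\Gamma$ and $B\rc\Gamma$ is again a crossed product. We give a short proof of their theorem, in which the noncommutative Rokhlin theorems are replaced by the choice of a vector of least norm in a convex set. The proof also shows that their conditions imply Suzuki's central $\Gamma$-freeness.
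\end{abstract}

\maketitle

\section{Introduction}

Suppose that $\alpha$ is an action of a discrete group $\Gamma$ on a $C^*$-algebra $B$, and that $A\subseteq B$ is an invariant $C^*$-subalgebra. Each invariant $C^*$-algebra $B_1$ between $A$ and $B$ gives a $C^*$-algebra $B_1\rc\Gamma$ between $A\rc\Gamma$ and $B\rc\Gamma$. One would like to know when there are no others.

For groups with the approximation property (AP) of Haagerup and Kraus \cite{HK}, Suzuki \cite{Suz} showed that there are no others when the inclusion comes from a proper extension of free actions on locally compact spaces, and more generally when it is centrally $\Gamma$-free. He also proved von Neumann algebraic versions. Ochi \cite{Ochi} relaxed the freeness assumption in the commutative case. Algebras between $A$ or $B$ and $B\rc\Gamma$ are studied in \cite{CS,KU,Suz24}. Amrutam, Hirshberg and Seth \cite{AHS} found a criterion which is checked in the double dual, and our purpose is to give a simple proof of it. The terminology is recalled in Section~\ref{sec:prelim}.

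\begin{theorem}[{\cite[Theorem 1.1]{AHS}}]\label{thm:main}
Let $\alpha$ be an action of a countable discrete group $\Gamma$ on a separable $C^*$-algebra $B$, let $A$ be an invariant $C^*$-subalgebra which contains an approximate identity for $B$, and let $\omega$ be a free ultrafilter on $\mathbb N$. Suppose that the following hold whenever $P\in B^{**}$ is a central $\alpha^{**}$-invariant projection and $PB^{**}P$ has separable predual:
\begin{enumerate}
\item[(i)] $(PAP)'\cap(PA^{**}P)^\omega=(PBP)'\cap(PA^{**}P)^\omega$;
\item[(ii)] the action $\alpha^{**}$ on $PA^{**}P$ is centrally free.
\end{enumerate}
If $\Gamma$ has property AP, then every $C^*$-algebra $C$ with $A\rc\Gamma\subseteq C\subseteq B\rc\Gamma$ equals $B_1\rc\Gamma$ for an invariant $C^*$-algebra $B_1$ with $A\subseteq B_1\subseteq B$.
\end{theorem}

As in \cite{Suz} and \cite{AHS}, the point is to show that the canonical conditional expectation $\E\colon B\rc\Gamma\to B$ maps $C$ into itself. We obtain this from a Dixmier-type theorem, in which $\widetilde A=A+\mathbb C1$.

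\begin{theorem}\label{thm:average}
Assume the hypotheses of Theorem~\ref{thm:main}, except for property AP. Then for every $x\in B\rc\Gamma$, the element $\E(x)$ lies in the norm closed convex hull of $\{w^*xw: w\in\U(\widetilde A)\}$.
\end{theorem}

The proof in \cite{AHS}, which is the only earlier proof of Theorem~\ref{thm:main} known to us, is based on Rokhlin towers. It extends Connes' Rokhlin theorem \cite{Connes} to noninvariant traces to handle group elements of infinite order, and uses Ocneanu's Rokhlin theorem \cite{Ocneanu} for those of finite order. The towers are lifted from a central sequence algebra to $A^{**}$ and approximated in $A$, and the Fourier terms of $x$ are then removed one at a time by an induction with error estimates. We need none of these steps. Apart from the basic properties of central sequences, the tools for Theorem~\ref{thm:average} are the Hahn--Banach theorem, the Kaplansky density theorem, and the existence of a unique vector of least norm in a nonempty closed convex subset of a Hilbert space.

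Here is the idea. Represent the crossed product on a separable Hilbert space, and let $N$ be the weak closure of $A$. If we conjugate a finite sum $\sum_s b_s\lambda_s$ by a central sequence $(u_n)$ of unitaries in $N$ and pass to the weak limit, then by (i) we get
\[
\sum_s b_sz_s\lambda_s,\qquad\text{where } z_s=\lim_{n\to\omega}u_n^*\alpha_s(u_n)\in Z(N).
\]
Thus $b_e$ is unchanged, and the other coefficients are multiplied by central contractions. Among all tuples of central factors that can be produced by averaging, the one of least norm must be fixed by every such multiplication, and (ii) forces it to vanish for $s\ne e$. All the unwanted terms disappear at once, whatever the orders of the group elements.

Several ingredients have precedents. Averages of twisted conjugates $w^*b\,\alpha_s(w)$ were studied by Popa \cite{Popa} and R{\o}rdam \cite{Rordam}. In particular, R{\o}rdam averages them to zero in the double dual and returns to the $C^*$-algebra by Hahn--Banach separation, a device also used in \cite{AHS}. His argument relies on Connes' characterization of proper outerness, and does not keep the coefficient $b_e$ fixed. Center-valued multipliers of crossed products are familiar from Anantharaman-Delaroche's work \cite{AD}, and the least norm argument is the classical one from the mean ergodic theorem \cite{AB}. Our contribution is the observation that this argument, applied to the multipliers $z_s$, needs nothing more than the definition of central freeness.

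Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:vn} contains the averaging argument, and Section~\ref{sec:structure} deduces both theorems from it. In Section~\ref{sec:free} we note that the inclusions in Theorem~\ref{thm:main} are always centrally $\Gamma$-free, which was left undecided in \cite{AHS} for the type~I examples given there.

\section{Preliminaries}\label{sec:prelim}

We write $\U(\cdot)$ for the unitary group and $Z(\cdot)$ for the center. Limits in $n$ are taken along $\omega$. For operators, ``weak'' refers to the weak operator topology.

\subsection{Central sequences and centrally free actions}
Let $N$ be a von Neumann algebra with separable predual. A bounded sequence $(x_n)$ in $N$ is \emph{$\omega$-central} if $\|\varphi(x_n\,\cdot)-\varphi(\cdot\,x_n)\|\to0$ for all $\varphi\in N_*$. We use two standard facts; see \cite[Chapter 5]{Ocneanu}. First, these sequences form a unital $C^*$-algebra $\mathcal C_\omega(N)$, on which the automorphisms of $N$ act entrywise. Second, each of them represents an element of $N'\cap N^\omega$, where $N^\omega$ is the Ocneanu ultrapower.

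Here, following \cite{AHS}, if $S$ is a subalgebra of a von Neumann algebra containing $N$, then $S'\cap N^\omega$ consists of the elements of $N^\omega$ whose representing sequences satisfy $[x_n,b]\to0$ $*$-strongly for all $b\in S$. Two representatives differ by a $*$-strongly null sequence, so the choice does not matter.

An automorphism $\theta$ of $N$ is \emph{centrally trivial} if $\theta(x_n)-x_n\to0$ $*$-strongly for all $(x_n)\in\mathcal C_\omega(N)$. It is \emph{properly centrally nontrivial} if $p=0$ is the only $\theta$-invariant central projection for which $\theta|_{pN}$ is centrally trivial. An action is \emph{centrally free} if each group element other than $e$ acts by a properly centrally nontrivial automorphism.

\subsection{Crossed products and property AP}
Put $D=B\rc\Gamma$. We regard $\widetilde A$ and the canonical unitaries $\lambda_s$ as lying in the multiplier algebra of $D$. An approximate identity for $B$ is also one for $D$. If $B_1\subseteq B$ is an invariant $C^*$-subalgebra, then $B_1\rc\Gamma$ is the closed span of the sets $B_1\lambda_s$ in $D$.

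One of the equivalent forms of property AP (see \cite[Section 12.4]{BO} and \cite[Definition 2.3]{Suz17}) is that there is a net of finitely supported functions $\phi_i\colon\Gamma\to\mathbb C$ whose multipliers $m_i(\lambda_s)=\phi_i(s)\lambda_s$ satisfy $\id\otimes m_i\to\id$ pointwise in norm on $\mathcal B(\ell^2)\otimes_{\min}C^*_r(\Gamma)$. As in \cite{AHS}, it enters only through the following result of Suzuki, whose proof we recall.

\begin{prop}[{\cite[Proposition 3.4]{Suz17}}]\label{prop:AP}
Suppose that $\Gamma$ is countable with property AP, that $B$ is separable, and that $B_1\subseteq B$ is an invariant $C^*$-subalgebra. If $x\in D$ satisfies $\E(x\lambda_s^*)\in B_1$ for all $s\in\Gamma$, then $x\in B_1\rc\Gamma$.
\end{prop}

\begin{proof}
By Fell's absorption principle, $b\lambda_s\mapsto b\lambda_s\otimes\lambda_s$ embeds $D$ in $D\otimes_{\min}C^*_r(\Gamma)$. Representing $D$ faithfully on $\ell^2$ and applying $\id\otimes m_i$, we get $\sum_s\phi_i(s)\E(x\lambda_s^*)\lambda_s\to x$ in norm.
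\end{proof}

\section{von Neumann algebraic averaging}\label{sec:vn}

In this section $N$ is a von Neumann algebra on a separable Hilbert space $H$, and $G$ is the unitary group of $\mathcal C_\omega(N)$. For an automorphism $\theta$ of $N$ and $u=(u_n)\in G$, consider the weak limit
\[
z_\theta(u)=\lim_{n\to\omega}u_n^*\theta(u_n).
\]
It is a contraction, and it lies in $Z(N)$ because the sequence $(u_n^*\theta(u_n))$ is $\omega$-central.

\begin{lemma}\label{lem:fixed}
If $\theta$ is properly centrally nontrivial, then the operators $z_\theta(u)$, $u\in G$, have no nonzero common fixed vector.
\end{lemma}

\begin{proof}
The projection $p$ onto the common fixed vectors is the infimum of the kernel projections of the operators $1-z_\theta(u)$, so $p\in Z(N)$. Since $\theta(z_\theta(u))=z_\theta(\theta(u))$ and $\theta(G)=G$, we have $\theta(p)=p$. For $\xi\in pH$ and $u\in G$,
\[
\lim_{n\to\omega}\|(\theta(u_n)-u_n)\xi\|^2=2\|\xi\|^2-2\operatorname{Re}\langle z_\theta(u)\xi,\xi\rangle=0 .
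\]
A unital $C^*$-algebra is spanned by its unitaries. Hence $(\theta(x_n)-x_n)p\to0$ strongly for every $(x_n)\in\mathcal C_\omega(N)$, and applying this to $(x_n^*)$ shows that the convergence is $*$-strong. As $\mathcal C_\omega(pN)\subseteq\mathcal C_\omega(N)$, the restriction $\theta|_{pN}$ is centrally trivial. Thus $p=0$.
\end{proof}

\begin{prop}\label{prop:vn}
Let $y=b_0+\sum_{j=1}^m b_jv_j\in\mathcal B(H)$, where
\begin{enumerate}
\item[(a)] $[u_n,b_j]\to0$ $*$-strongly for all $u\in G$ and $0\le j\le m$;
\item[(b)] each $v_j$ is a unitary with $v_jNv_j^*=N$, and $\theta_j=\Ad(v_j)|_N$ is properly centrally nontrivial.
\end{enumerate}
Then $b_0$ belongs to the weakly closed convex hull $K$ of $\{w^*yw:w\in\U(N)\}$.
\end{prop}

\begin{proof}
For a tuple $c=(c_1,\dots,c_m)$ of contractions in $Z(N)$, put
\[
y(c)=b_0+\sum_{j=1}^m b_jc_jv_j .
\]
The set $X$ of those tuples for which $y(c)\in K$ is convex and weakly compact, and it contains $(1,\dots,1)$. We have to show that $0\in X$.

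Let $c\in X$ and $u\in G$. By (a), $[u_n^*,b_j]\to0$ $*$-strongly, so $[u_n^*,b_j]a_n\to0$ weakly for every bounded sequence $(a_n)$ in $\mathcal B(H)$. Therefore $u_n^*b_0u_n\to b_0$ weakly, and for $j\ge1$ we have the weak limits
\[
\lim_{n\to\omega}u_n^*b_jc_jv_ju_n
=\lim_{n\to\omega}b_jc_j\,u_n^*\theta_j(u_n)\,v_j
=b_j\,z_{\theta_j}(u)c_j\,v_j .
\]
In other words, $u_n^*y(c)u_n\to y(T_uc)$ weakly, where
\[
T_uc=\bigl(z_{\theta_1}(u)c_1,\dots,z_{\theta_m}(u)c_m\bigr).
\]
Since $K$ is weakly closed and invariant under conjugation by $\U(N)$, it follows that $T_uX\subseteq X$.

Fix a faithful normal state $\varphi$ on $N$, and view $X$ inside the Hilbert space $L^2(N,\varphi)^m$, so that $\|c\|_2^2=\sum_j\varphi(c_j^*c_j)$. There too $X$ is convex and weakly compact, so it has a unique element $c$ of least norm. For every $u\in G$ we have $\|T_uc\|_2\le\|c\|_2$, and hence $T_uc=c$. Thus every vector in the range of $c_j$ is fixed by all the operators $z_{\theta_j}(u)$. By Lemma~\ref{lem:fixed}, $c=0$.
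\end{proof}

\section{Structure of intermediate algebras}\label{sec:structure}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
The map $\E$ and all convex combinations of unitary conjugations are contractive. By density we may therefore assume that $x=b_0+\sum_{j=1}^m b_j\lambda_{s_j}$, with $b_j\in B$ and $s_j\ne e$. Suppose that $f\in D^*$ and $t\in\mathbb R$ satisfy
\begin{equation}\label{eq:sep}
\operatorname{Re}f(w^*xw)\le t\qquad\text{for all }w\in\U(\widetilde A).
\end{equation}
By the Hahn--Banach theorem, it is enough to show that $\operatorname{Re}f(b_0)\le t$.

Write $f$ as a linear combination of four states, and let $(\pi,H)$ be the direct sum of their GNS representations, extended to the multiplier algebra of $D$. Then $f=\langle\pi(\cdot)\xi,\eta\rangle$ for some $\xi,\eta\in H$, and $H$ is separable because $D$ is. The restrictions of $\pi$ to $A$ and $B$ are nondegenerate. Put $N=\pi(A)''$.

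The normal extension $B^{**}\to\pi(B)''$ of $\pi|_B$ intertwines $\alpha_s^{**}$ with $\Ad\pi(\lambda_s)$. Its kernel is thus $(1-P)B^{**}$ for an invariant central projection $P$. It identifies $PB^{**}P$ with $\pi(B)''$, which has separable predual, and it identifies $PAP$, $PBP$ and $PA^{**}P$ with $\pi(A)$, $\pi(B)$ and $N$. By (i),
\[
N'\cap N^\omega\subseteq\pi(A)'\cap N^\omega=\pi(B)'\cap N^\omega ,
\]
so the operators $\pi(b_j)$ satisfy condition (a) of Proposition~\ref{prop:vn}. By (ii), the unitaries $\pi(\lambda_{s_j})$ satisfy condition (b). Hence $\pi(b_0)$ lies in the weakly closed convex hull of $\{w^*\pi(x)w:w\in\U(N)\}$.

Every unitary in $N$ is $e^{ih}$ for a self-adjoint $h\in N$, so Kaplansky's density theorem, applied to $h$, shows that $\pi(\U(\widetilde A))$ is strongly dense in $\U(N)$. Thus \eqref{eq:sep} gives
\[
\operatorname{Re}\langle w^*\pi(x)w\xi,\eta\rangle=\operatorname{Re}\langle\pi(x)w\xi,w\eta\rangle\le t
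\qquad\text{for all }w\in\U(N).
\]
Passing to the weakly closed convex hull, we obtain $\operatorname{Re}f(b_0)=\operatorname{Re}\langle\pi(b_0)\xi,\eta\rangle\le t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $A\subseteq C$, conjugation by $\U(\widetilde A)$ preserves $C$. By Theorem~\ref{thm:average}, $\E(C)$ is contained in $B_1:=C\cap B$.

Let $(a_i)$ be an approximate identity for $B$ lying in $A$. For $x\in C$ we have $x\lambda_s=\lim_i x(a_i\lambda_s)\in C$, and taking adjoints gives $\lambda_sC\subseteq C$ for all $s$ as well. So $B_1$ is an invariant $C^*$-algebra containing $A$, and $B_1\rc\Gamma\subseteq C$. Conversely, if $x\in C$, then $\E(x\lambda_s^*)\in\E(C)\subseteq B_1$ for all $s$, and Proposition~\ref{prop:AP} gives $x\in B_1\rc\Gamma$.
\end{proof}

\section{Central \texorpdfstring{$\Gamma$}{Gamma}-freeness}\label{sec:free}

We close with a second consequence of Theorem~\ref{thm:average}.

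\begin{definition}[{\cite[Definition 4.1]{Suz}}]
An inclusion $A\subseteq B$ of $\Gamma$-$C^*$-algebras is \emph{centrally $\Gamma$-free} if, given $b,c\in B$, $s\ne e$ and $\varepsilon>0$, one can find a sequence $(\xi_k)$ in $A$ such that $\sum_k\xi_k^*\xi_k$ converges in norm to a contraction and
\[
\Big\|\sum_k\xi_k^*b\,\xi_k-b\Big\|<\varepsilon,\qquad
\Big\|\sum_k\xi_k^*c\,\alpha_s(\xi_k)\Big\|<\varepsilon .
\]
\end{definition}

\begin{cor}
Under the hypotheses of Theorem~\ref{thm:average}, the inclusion $A\subseteq B$ is centrally $\Gamma$-free.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:average}, some convex combination $\sum_k t_kw_k^*(b+c\lambda_s)w_k$, with $w_k\in\U(\widetilde A)$, is at distance less than $\varepsilon/2$ from $b$. Comparing Fourier coefficients at $e$ and at $s$ gives
\[
\Big\|\sum_k t_kw_k^*b\,w_k-b\Big\|<\frac\varepsilon2,\qquad
\Big\|\sum_k t_kw_k^*c\,\alpha_s(w_k)\Big\|<\frac\varepsilon2 .
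\]
Choose a positive contraction $a\in A$ with $\|aba-b\|<\varepsilon/2$, and take $\xi_k=t_k^{1/2}w_ka$.
\end{proof}

For instance, let $A$ be separable and of type~I, and let $B$ be the tensor product of $A$ with a separable unital $C^*$-algebra. Suppose that a finite group $\Gamma$ acts on $B$, preserves $A=A\otimes1$, and acts freely on $\hat A$. Conditions (i) and (ii) are verified for this situation in \cite[Section 5]{AHS}. The inclusion is therefore centrally $\Gamma$-free, which settles the point raised in the introduction of \cite{AHS}.

\end{document}
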